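# A short construction of the model 2-category of enriched premodel categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barton proved that the combinatorial premodel categories enriched in a tractable symmetric monoidal model category $V$ form a model 2-category, whose weak equivalences extend the Quillen equivalences. We give a short proof, which needs neither tractability nor symmetry. One factorization comes from a tower of comma categories, and requires no bound on the presentability ranks in the tower. The other comes from a mapping path category in which paths can be concatenated, and requires no generating trivial cofibrations.

## 1 Introduction

### 1.1 A model category of model categories

A model category presents a homotopy theory, and a Quillen equivalence is a change of presentation. This led Hovey to ask whether model categories form a model 2-category, with the Quillen equivalences as weak equivalences [Ho, Problem 8.1]. Barton [Ba] showed that they do not, because pullbacks fail to exist. He traced the failure to the two-out-of-three axiom and obtained a positive answer in a larger setting.

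### 1.2 Premodel categories

**Definition 1.1.** A *premodel category* is a complete and cocomplete category with two weak factorization systems, (cofibrations, anodyne fibrations) and (anodyne cofibrations, fibrations), such that anodyne cofibrations are cofibrations. It is *combinatorial* if it is locally presentable and both systems are generated by sets.

A model category is a premodel category whose anodyne maps are its trivial cofibrations and trivial fibrations. For a monoidal model category $V$, let $V\mathbf{CPM}$ be the 2-category of combinatorial $V$-premodel categories, recalled in Section 2.2. As in [Ba], the unit of a monoidal model category is required to be cofibrant.

**Theorem 1.2.** *Let $V$ be a combinatorial monoidal model category. Then $V\mathbf{CPM}$ is a model 2-category, and a morphism between $V$-model categories is a weak equivalence exactly when it is a Quillen equivalence.*

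For $V$ tractable and symmetric, this is the main theorem of [Ba], and the structure we construct is Barton's (Remark 7.7). His proof runs a small object argument in $V\mathbf{CPM}$. To make this possible he constructs tensor products and internal Homs of premodel categories, bounds their ranks, analyzes directed colimits of bounded rank, and verifies a self-extensibility condition on five generating morphisms. The homotopical part goes through cofibration categories and Cisinski's approximation theorem. We replace all of this by three observations.

1. The weak equivalences inside a $V$-premodel category can be read off from mapping objects in $V$. The Yoneda lemma then computes the homotopy category (Section 3).
2. Freely adjoining cofibrations to $M$ produces a comma category that retracts onto $M$. In a tower of such extensions, each cofibrant object is the colimit of its cofibrant skeleta. To factor $M\to N$ we therefore need a smallness bound only in the fixed category $N$ (Section 6).
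3. Cospans compose by pushout, with identity cospans as units. Hence a morphism that lifts against its own mapping path fibration lifts against every mapping path fibration (Section 7).

Apart from basic model category theory, we use only the results on locally presentable categories stated in Section 2.1. All of them are also used in [Ba].

Several ingredients come from earlier work. The trivial fibrations, the two kinds of cell and the reduction of extensibility to small cells are Barton's. Like him we use cospans as paths, following Szumiło's fibration category of cofibration categories [Sz]. Bardomiano Martínez and Henry give a related Brown factorization for weak model categories [BMH, §4.3]. Acyclic cofibrations and saturation are due to Henry [He1, He2], who also announces further model structures of this kind in [He2]. Observation 3 adapts the Moore path argument of [BG] and [BR].

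## 2 Premodel categories

We first list the results to be quoted and then fix our notation for enrichment.

### 2.1 Weak factorization systems

A class of maps in a locally presentable category is *combinatorial* if it equals $\operatorname{llp}(\operatorname{rlp}(I))$ for a set $I$. By the small object argument, it is then the left class of a weak factorization system.

**Theorem 2.1** ([Bi]; see also [MP, Chapter 5]). *Take a small diagram of locally presentable categories whose functors are all left adjoints (respectively, all right adjoints). Any weighted pseudolimit, inserter, equifier or comma category formed from it is locally presentable, with colimits (respectively, limits) computed componentwise. A functor into it from a locally presentable category is a left (respectively, right) adjoint if and only if its components are.*

**Theorem 2.2.** *Let $\mathsf L$ be a combinatorial class in a locally presentable category $N$.*

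1. *There is a set $S\subset\mathsf L$ such that every member of $\mathsf L$ is a transfinite composite of pushouts of members of $S$* [Lu, Proposition A.1.5.12].
2. *For all large regular $\kappa$, every object $x$ with $(\emptyset\to x)\in\mathsf L$ is a $\kappa$-filtered colimit of $\kappa$-compact objects with the same property* [MRV, Corollary 5.1].
3. *If $M$ is locally presentable and $F:M\to N$ is a left adjoint, then $F^{-1}\mathsf L$ is combinatorial* [MR, Theorem 3.2 and Remark 3.8].

Applying (3) to a functor into a product shows that the intersection of a set of such preimages is combinatorial.

### 2.2 Enriched premodel categories

Fix a combinatorial monoidal model category $V$, with cofibrant unit $\mathbf 1$ and generating sets $I_V$ and $J_V$.

A *module* is a locally presentable category $M$ with a coherently associative and unital action $V\times M\to M$ that preserves colimits in each variable. There are then adjunctions
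$$M(K\otimes a,x)\cong V(K,\operatorname{Map}(a,x))\cong M(a,x^K).$$
A *module functor* is a left adjoint $F$ with coherent natural isomorphisms $K\otimes Fa\cong F(K\otimes a)$. Its right adjoint $G$ satisfies $\operatorname{Map}(Fa,y)\cong\operatorname{Map}(a,Gy)$. A *module transformation* is a natural transformation compatible with these isomorphisms.

For $k:K\to L$ in $V$, and $f:a\to b$ and $p:x\to y$ in $M$, write $k\square f$ for the pushout product, and
$$\langle f,p\rangle:\operatorname{Map}(b,x)\to\operatorname{Map}(a,x)\times_{\operatorname{Map}(a,y)}\operatorname{Map}(b,y),\qquad p^k:x^L\to x^K\times_{y^K}y^L$$
for its adjoints. Then $k\square f$ lifts against $p$ if and only if $k$ lifts against $\langle f,p\rangle$, if and only if $f$ lifts against $p^k$.

**Definition 2.3.** An object of $V\mathbf{CPM}$ is a module with a combinatorial premodel structure satisfying the *pushout product axiom*: for cofibrations $k$ and $f$, the map $k\square f$ is a cofibration, anodyne if $k$ is trivial or $f$ is anodyne. A *morphism* is a module functor preserving cofibrations and anodyne cofibrations. The 2-morphisms are the module transformations. A *$V$-model category* is an object whose premodel structure comes from a model structure.

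We always choose generating cofibrations $I_M$ and generating anodyne cofibrations $J_M$ with $J_M\subset I_M$.

**Proposition 2.4.** *Let $J\subset I$ be sets of maps in a module $M$. The sets $I_V\square I$ and $(J_V\square I)\cup(I_V\square J)$ generate the cofibrations and anodyne cofibrations of an object of $V\mathbf{CPM}$. A module functor from it to another object is a morphism if and only if it sends $I$ to cofibrations and $J$ to anodyne cofibrations.*

We call this the structure *presented* by $(I,J)$.

*Proof.* Let $f\in I$ and let $k$ be any cofibration of $V$. By adjunction, $k\square f$ is a cofibration, anodyne if $k$ is trivial or $f\in J$. So anodyne cofibrations are cofibrations. Taking $k:\emptyset\to\mathbf 1$ shows that $I$ consists of cofibrations and $J$ of anodyne ones. The pushout product axiom can be checked on generators [Ho, Corollary 4.2.5], where it follows from $k\square(k'\square f)\cong(k\square k')\square f$. The last claim holds because module functors commute with $k\square-$. ∎

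## 3 The homotopy theory of a $V$-premodel category

In this section we attach a homotopy category to each object $M$ of $V\mathbf{CPM}$ and determine which morphisms induce equivalences. Write $M^{\mathrm{cof}}$ for the full subcategory of cofibrant objects.

### 3.1 Acyclic cofibrations

**Definition 3.1** ([He2]). A *core cofibration* is a cofibration between cofibrant objects, and a *core fibration* is a fibration between fibrant objects. A cofibration is *acyclic* if it lifts against all core fibrations.

Anodyne cofibrations are acyclic. Morphisms preserve acyclic cofibrations, since their right adjoints preserve core fibrations.

**Lemma 3.2.** *Let $f$ be an acyclic cofibration.*

1. *If its codomain is fibrant, then $f$ is anodyne. In general there is an anodyne cofibration $g$ such that $gf$ is anodyne.*
2. *For every core fibration $p$, the map $\langle f,p\rangle$ is a trivial fibration. Hence $k\square f$ is acyclic for every cofibration $k$ of $V$.*

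*Proof.* (1) Factor $f$ as an anodyne cofibration followed by a fibration. If the codomain is fibrant, this fibration is core and the retract argument applies. In general, take for $g$ an anodyne cofibration to a fibrant object.

(2) If $k$ is a core cofibration of $V$, then $p^k$ is a core fibration. So the fibration $\langle f,p\rangle$ has the right lifting property against the core cofibrations of $V$.

In a model category, any map $X\to Y$ with this property is a weak equivalence. Indeed, choose trivial fibrations $Y'\to Y$ and $X'\to X\times_YY'$ with cofibrant domains. The map $X'\to Y'$ inherits the lifting property, so by the retract argument it is a trivial fibration. The map $X'\to X$ is also a trivial fibration, and two-out-of-three applies. ∎

### 3.2 The homotopy category

**Definition 3.3.** A map $f$ of $M^{\mathrm{cof}}$ is a *weak equivalence* if $\operatorname{Map}(f,x)$ is a weak equivalence of $V$ for every fibrant $x$. The *homotopy category* $\operatorname{Ho}M$ is the localization of $M^{\mathrm{cof}}$ at these maps.

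Each $\operatorname{Map}(-,x)$ with $x$ fibrant induces a functor $(\operatorname{Ho}M)^{\mathrm{op}}\to\operatorname{Ho}V$. So the weak equivalences are exactly the maps that become invertible in $\operatorname{Ho}M$. By adjunction, a morphism $F$ preserves them and induces a functor $\operatorname{Ho}F$.

Fix a cylinder $\mathbf 1\amalg\mathbf 1\to C\to\mathbf 1$ in $V$. Two maps $a\to x$ are *homotopic* if together they extend over $C\otimes a$.

**Proposition 3.4.**

1. *A core cofibration is a weak equivalence if and only if it is acyclic.*
2. *Homotopic maps of $M^{\mathrm{cof}}$ agree in $\operatorname{Ho}M$, and anodyne fibrations between cofibrant objects are weak equivalences.*
3. *In a $V$-model category, Definition 3.3 gives the usual weak equivalences between cofibrant objects.*

*Proof.* (1) If $f$ is acyclic, apply Lemma 3.2(2) to $x\to *$. Conversely, let $f$ be a core cofibration and a weak equivalence, and let $p:x\to y$ be a core fibration. Then $\operatorname{Map}(f,x)$ and $\operatorname{Map}(f,y)$ are trivial fibrations. The first is $\langle f,p\rangle$ followed by a pullback of the second, so the fibration $\langle f,p\rangle$ is trivial. It therefore lifts against $\emptyset\to\mathbf 1$, which says that $f$ lifts against $p$.

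(2) For $a$ cofibrant, the two ends $a\to C\otimes a$ are anodyne and have a common retraction, so they agree in $\operatorname{Ho}M$. An anodyne fibration $p:a\to b$ in $M^{\mathrm{cof}}$ has a section $s$. Lifting the cofibration $a\amalg a\to C\otimes a$ against $p$ gives a homotopy from $sp$ to the identity. So $p$ is invertible in $\operatorname{Ho}M$.

(3) By (2) and factorization, it suffices to compare the two notions on core cofibrations. Trivial cofibrations are acyclic. The converse follows from Lemma 3.2(1) and two-out-of-three. ∎

By (2) and factorization, a morphism reflects weak equivalences as soon as it does so among core cofibrations.

For $a$ cofibrant and $x$ fibrant, put
$$h_x(a)=(\operatorname{Ho}V)(\mathbf 1,\operatorname{Map}(a,x)).$$
This defines a presheaf on $\operatorname{Ho}M$. Since $\mathbf 1$ is cofibrant and $\operatorname{Map}(a,x)$ is fibrant, $h_x(a)$ is the set of homotopy classes of maps $a\to x$.

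**Lemma 3.5.** *If $x$ is cofibrant and fibrant, the natural map $\varphi:h_x\to(\operatorname{Ho}M)(-,x)$ is an isomorphism.*

*Proof.* The map is well defined by Proposition 3.4(2). By the Yoneda lemma, $[\mathrm{id}_x]$ determines a natural map $\psi$ in the other direction. We have $\psi\varphi[f]=f^*[\mathrm{id}_x]=[f]$. The composite $\varphi\psi$ is an endomorphism of a representable presheaf fixing $\mathrm{id}_x$, so it is the identity. ∎

### 3.3 Quillen equivalences

**Definition 3.6.** Let $\mathsf W$ be the class of morphisms $F$ for which $\operatorname{Ho}F$ is an equivalence.

This class satisfies two-out-of-three and is closed under retracts. Between $V$-model categories, Proposition 3.4(3) identifies $\operatorname{Ho}F$ with the left derived functor. There $\mathsf W$ consists exactly of the Quillen equivalences [Ho, Proposition 1.3.13]. The usual criterion for these carries over (compare [He1, Proposition 2.4.5]).

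**Proposition 3.7.** *A morphism $F:M\to N$ with right adjoint $G$ lies in $\mathsf W$ if and only if the following hold.*

* (Q1) *$F$ reflects weak equivalences between cofibrant objects.*
* (Q2) *For every cofibrant and fibrant $y$, and every anodyne fibration $q:c\to Gy$ with $c$ cofibrant, the adjoint map $\varepsilon:Fc\to y$ is a weak equivalence.*

*Proof.* Take $y$ and $q$ as in (Q2), and let $a$ be cofibrant. Then $\operatorname{Map}(a,q)$ is a trivial fibration, so Lemma 3.5 gives bijections
$$(\operatorname{Ho}M)(a,c)\cong h_c(a)\cong h_{Gy}(a)\cong h_y(Fa)\cong(\operatorname{Ho}N)(Fa,y).$$
Their composite is $f\mapsto\varepsilon\circ Ff$. Every object of $\operatorname{Ho}N$ is isomorphic to such a $y$. So $\operatorname{Ho}F$ has a right adjoint, and (Q2) says that the counit is invertible.

By Lemma 3.5, each arrow of $\operatorname{Ho}M$ comes from $M^{\mathrm{cof}}$ after a fibrant replacement of its codomain. So (Q1) says that $\operatorname{Ho}F$ is conservative. By a triangle identity, a conservative left adjoint with invertible counit is an equivalence, and the converse is clear. ∎

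## 4 The algebra of combinatorial $V$-premodel categories

Besides limits and colimits, we need one construction, which makes every acyclic cofibration anodyne.

### 4.1 Limits and colimits

Limits and colimits in a 2-category are understood as weighted bilimits and bicolimits.

**Proposition 4.1.** *$V\mathbf{CPM}$ is complete and cocomplete. The underlying category of a colimit is the pseudolimit of the diagram of right adjoints. Its cofibrations are generated by the images of cofibrations under the coprojections.*

*Proof.* For a limit, form the pseudolimit of the underlying categories and let $V$ act componentwise. By Theorem 2.1 this is a limit of modules. Declare a map to be an (anodyne) cofibration if all its components are. These classes are combinatorial by Theorem 2.2(3). The pushout product axiom and the universal property hold componentwise.

For a colimit, pass to right adjoints. A module structure is equivalent to a coherently associative and unital family of right adjoints $x\mapsto x^K$, natural in $K$ and turning colimits in $K$ into limits. Module functors correspond to right adjoints commuting coherently with these operations, and module transformations correspond to their mates. By Theorem 2.1, the pseudolimit of the right adjoints inherits such operations componentwise. It is therefore a colimit of modules.

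Give it the structure presented by the images of the generating sets under the coprojections. Proposition 2.4 supplies the universal property and the description of the cofibrations. ∎

### 4.2 Saturation

The next result is the enriched form of Henry's left saturation [He2, §4]. We prove it using Nikolaus's algebraically fibrant objects [Ni].

**Proposition 4.2.** *The cofibrations and acyclic cofibrations of $M$ are the cofibrations and anodyne cofibrations of an object $\hat M$ of $V\mathbf{CPM}$. It has the same acyclic cofibrations and weak equivalences as $M$.*

*Proof.* Let $\mathcal A$ be the category of objects $x$ of $M$ equipped with a section of $M(b,x)\to M(a,x)$ for each $a\to b$ in $J_M$. Its maps preserve the sections. It is built from right adjoints by an inserter and an equifier. So it is locally presentable, and the forgetful functor $U:\mathcal A\to M$ has a left adjoint $L$.

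The class $\mathsf L$ generated by $LJ_M$ consists of the maps lifting against those $p$ for which $Up$ is a fibration. These maps $Up$ are exactly the core fibrations: given a core fibration, choose sections for its codomain and lift them to its domain. Thus a cofibration $f$ is acyclic if and only if $Lf\in\mathsf L$. By Theorem 2.2(3), the acyclic cofibrations form a combinatorial class.

The pushout product axiom follows from Lemma 3.2(2). Fibrations of $\hat M$ are fibrations of $M$, and core fibrations of $M$ are fibrations of $\hat M$. So the two structures have the same fibrant objects and core fibrations, which proves the last claim. ∎

## 5 Model 2-categories

We recall the definitions used in [Ba, Chapter 7], which specialize those of [MG].

A *lifting problem* for $E:A\to B$ against $R:X\to Y$ consists of morphisms $\Phi:A\to X$ and $\Psi:B\to Y$ and an invertible 2-morphism $\alpha:R\Phi\to\Psi E$. A *solution* is a morphism $L:B\to X$ with invertible 2-morphisms $\beta:\Phi\to LE$ and $\gamma:RL\to\Psi$ such that $\alpha=\gamma E\circ R\beta$.

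Factorizations are taken up to invertible 2-morphisms. Retracts are taken in the 2-category of arrows and squares commuting up to a specified invertible 2-morphism. Weak factorization systems are then defined as usual. The usual formal arguments show that classes defined by lifting properties are closed under composition and retracts, that left classes are closed under transfinite composition, and that the retract argument is valid.

**Definition 5.1.** A *model 2-category* is a complete and cocomplete 2-category with classes $\mathsf W$, $\mathsf C$, $\mathsf F$ of morphisms such that $\mathsf W$ satisfies two-out-of-three and is closed under retracts, and $(\mathsf C,\mathsf F\cap\mathsf W)$ and $(\mathsf C\cap\mathsf W,\mathsf F)$ are weak factorization systems.

## 6 The cell attachment argument

We now construct the first weak factorization system on $V\mathbf{CPM}$. Its right class is defined by two conditions, which we arrange one after the other.

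**Definition 6.1** ([Ba]). Let $H:M\to N$ be a morphism.

* $H$ is *extensible* if, for each cofibrant $x$, every cofibration $Hx\to y$ is isomorphic under $Hx$ to the image of a cofibration $x\to x'$.
* $H$ *detects anodyne maps* if a core cofibration $f$ is anodyne whenever $Hf$ is.

Let $\mathsf{TF}$ be the class of morphisms with both properties, and put $\mathsf C=\operatorname{llp}(\mathsf{TF})$.

### 6.1 Adjoining cofibrations

Let $(a_t)_{t\in T}$ be a set-indexed family of cofibrant objects of $M$. Let $M^+$ be the comma category whose objects $(x,K)$ consist of an object $x$ of $M$, objects $K_t$ of $V$, and maps $K_t\otimes a_t\to x$. It is a module, with colimits and action computed componentwise.

The functor $\iota x=(x,\emptyset)$ is a fully faithful module functor, with right adjoint $\rho(x,K)=x$. Let $b_t$ be the object with $x=a_t$, $K_t=\mathbf 1$ and all other entries initial, the map $\mathbf 1\otimes a_t\to a_t$ being the unit isomorphism. Let $e_t:\iota a_t\to b_t$ be the counit. Give $M^+$ the structure presented by $(\iota I_M\cup\{e_t\}_{t\in T},\ \iota J_M)$.

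**Lemma 6.2.** *Restriction gives an equivalence between morphisms $M^+\to N$ and morphisms $H:M\to N$ equipped with cofibrations $Ha_t\to n_t$. Consequently $\iota$ lifts against every extensible morphism.*

*Proof.* Given a module functor $H$ and maps $Ha_t\to n_t$, put
$$H^+(x,K)=Hx\ \amalg_{\coprod_t K_t\otimes Ha_t}\ \coprod_t K_t\otimes n_t .$$
This is a module functor restricting to $H$ and sending $e_t$ to the given map. Conversely, inspecting components shows that
$$(x,K)\cong\iota x\ \amalg_{\coprod_t K_t\otimes\iota a_t}\ \coprod_t K_t\otimes b_t,$$
naturally and compatibly with the action. So module functors out of $M^+$, and their transformations, are recovered from their restrictions by this formula. Proposition 2.4 identifies the morphisms among them.

Under this equivalence, solving a lifting problem $(\Phi,\Psi,\alpha)$ for $\iota$ against $R$ means lifting each cofibration $R\Phi a_t\cong\Psi\iota a_t\to\Psi b_t$ to a cofibration out of $\Phi a_t$, up to isomorphism under $R\Phi a_t$. This is possible if $R$ is extensible. ∎

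### 6.2 Skeleta

Call a morphism *skeletal* if it is fully faithful and its right adjoint preserves colimits and cofibrations. Such a right adjoint preserves cofibrant objects. Skeletal morphisms are closed under composition. The morphism $\iota:M\to M^+$ is skeletal, because $\rho$ is the morphism corresponding to $\mathrm{id}_M$ and the cofibrations $\mathrm{id}_{a_t}$.

**Lemma 6.3.** *Let $\beta$ be a limit ordinal and $(M_\alpha)_{\alpha<\beta}$ a chain whose transition morphisms $\iota_{\alpha\gamma}:M_\alpha\to M_\gamma$ are all skeletal. Then the coprojections $\iota_\alpha:M_\alpha\to M_\beta$ to its colimit are skeletal. Writing $\rho_\alpha$ for their right adjoints, every $x$ in $M_\beta$ satisfies*
$$x\cong\operatorname*{colim}_{\alpha<\beta}\iota_\alpha\rho_\alpha x.$$

*Proof.* Let $\rho_{\alpha\gamma}$ be the right adjoint of $\iota_{\alpha\gamma}$. By Proposition 4.1, $M_\beta$ is the category of families $(x_\alpha)$ with coherent isomorphisms $x_\alpha\cong\rho_{\alpha\gamma}x_\gamma$, and the $\rho_\alpha$ are the projections. Colimits are computed componentwise, since the $\rho_{\alpha\gamma}$ preserve them.

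Let $a\in M_\alpha$. Because the transitions are fully faithful, the objects $\iota_{\alpha\gamma}a$ for $\gamma\ge\alpha$ and $\rho_{\gamma\alpha}a$ for $\gamma\le\alpha$ form such a family. A map from this family to $x$ is the same as a map $a\to x_\alpha$, so the family is $\iota_\alpha a$.

This description shows that $\iota_\alpha$ is fully faithful. It also shows that every $\rho_\gamma\iota_\alpha$ preserves cofibrations, and hence so does $\rho_\gamma$, by Proposition 4.1. Finally, $\rho_\gamma$ inverts the counit $\iota_\alpha\rho_\alpha x\to x$ once $\alpha\ge\gamma$, which gives the colimit formula. ∎

### 6.3 The factorization

**Proposition 6.4.** *Every morphism $F:M\to N$ factors as a morphism in $\mathsf C$ followed by an extensible morphism.*

*Proof.* Choose a set $S$ as in Theorem 2.2(1) for the cofibrations of $N$. Choose a regular cardinal $\lambda$ such that the domains of the members of $S$ are $\lambda$-compact. We construct a chain $(M_\alpha)_{\alpha\le\lambda}$ with compatible morphisms $H_\alpha:M_\alpha\to N$. Start with $H_0=F$, and take colimits at limit ordinals.

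Given $H_\alpha$, choose a regular $\kappa_\alpha\ge\lambda$ as in Theorem 2.2(2) for the cofibrations of $M_\alpha$. Consider the set of triples
$$t=(c,\ s:u\to v,\ \varphi:u\to H_\alpha c),$$
where $s\in S$ and $c$ runs through representatives of the $\kappa_\alpha$-compact cofibrant objects of $M_\alpha$. Let $M_{\alpha+1}=M_\alpha^+$ for the family $a_t=c$. Let $H_{\alpha+1}$ extend $H_\alpha$ by sending $e_t$ to the pushout of $s$ along $\varphi$.

By Lemma 6.2, $M\to M_\lambda$ lies in $\mathsf C$. By Lemma 6.3 and induction, all the transitions are skeletal. We show that $H=H_\lambda$ is extensible.

Let $x\in M_\lambda$ be cofibrant. Suppose first that $Hx\to y$ is a pushout of some $s:u\to v$ in $S$. Lemma 6.3 gives
$$Hx\cong\operatorname*{colim}_{\alpha<\lambda}H_\alpha\rho_\alpha x,$$
so the attaching map $u\to Hx$ factors through some $H_\alpha\rho_\alpha x$. The object $\rho_\alpha x$ is cofibrant, so it is a $\kappa_\alpha$-filtered colimit of objects $c$ as above. The attaching map therefore factors as
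$$u\xrightarrow{\ \varphi\ }H_\alpha c\cong H\iota_\alpha c\longrightarrow Hx,$$
where the last arrow is the image of a map $\iota_\alpha c\to x$. Let $t=(c,s,\varphi)$, and push out the image of $e_t$ in $M_\lambda$ along $\iota_\alpha c\to x$. The result is a cofibration that $H$ sends to $Hx\to y$.

A general cofibration out of $Hx$ is a transfinite composite of such pushouts. Lift them in turn, taking colimits at limit stages. ∎

The cardinals $\kappa_\alpha$ may grow freely. They serve only to make each step involve a set of cells.

**Proposition 6.5.** *$(\mathsf C,\mathsf{TF})$ is a weak factorization system on $V\mathbf{CPM}$.*

*Proof.* By Proposition 6.4, it suffices to factor an extensible morphism $H:M\to N$. Let $\mathsf L$ be the class of cofibrations $f$ of $M$ with $Hf$ anodyne. It is combinatorial, so we may choose $S\subset\mathsf L$ as in Theorem 2.2(1).

Choose $\kappa$ as in Theorem 2.2(2) for the cofibrations of $M$, large enough that the domains of $S$ are $\kappa$-compact. Let $S'\subset\mathsf L$ be a set of representatives for the pushouts of members of $S$ along maps to $\kappa$-compact cofibrant objects. A map from a domain of $S$ to a cofibrant object factors through one of these objects. So every core cofibration in $\mathsf L$ is a transfinite composite of pushouts of members of $S'$.

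Let $M'$ be the module $M$ with the structure presented by $(I_M\cup S',\ J_M\cup S')$. It has the same cofibrations as $M$. Thus $H:M'\to N$ is an extensible morphism, and by the previous paragraph it detects anodyne maps.

The identity functor $M\to M'$ lies in $\mathsf C$. Indeed, in a lifting problem against $R\in\mathsf{TF}$, the top morphism $\Phi$ sends $S'$ to core cofibrations whose images under $R$ are anodyne. They are therefore anodyne, and $\Phi$ itself is a solution. This gives the factorization.

Both conditions of Definition 6.1 pass to a retract of $H$: transport the given cofibration to $H$, apply the condition there, and transport the result back. The retract argument now gives $\operatorname{rlp}(\mathsf C)=\mathsf{TF}$. ∎

## 7 The model 2-category $V\mathbf{CPM}$

It remains to relate $\mathsf{TF}$ to $\mathsf W$ and to construct the second factorization. We define the fibrations to be $\mathsf F=\operatorname{rlp}(\mathsf C\cap\mathsf W)$. Only one family of them has to be recognized, namely the projections from mapping path categories.

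### 7.1 The trivial fibrations

The retract argument in the next proof appears in [BH, §4].

**Proposition 7.1.** $\mathsf{TF}\subset\mathsf W$.

*Proof.* Let $H\in\mathsf{TF}$, with right adjoint $G$. We check the conditions of Proposition 3.7.

For (Q1), let $f$ be a core cofibration with $Hf$ acyclic. By Lemma 3.2(1) and extensibility, there is a cofibration $g$ such that $Hg$ and $H(gf)$ are anodyne. Then $g$ and $gf$ are anodyne, so $f$ is a weak equivalence.

For (Q2), take $q:c\to Gy$ with adjoint $\varepsilon$. Factor $\varepsilon$ as a cofibration followed by an anodyne fibration. By extensibility we may write this as $\varepsilon=\varepsilon'\circ Hj$, for a cofibration $j:c\to c'$ and an anodyne fibration $\varepsilon':Hc'\to y$. The adjoint $q'$ of $\varepsilon'$ satisfies $q'j=q$. Lifting $j$ against $q$ gives $r:c'\to c$ with $rj=\mathrm{id}$ and $qr=q'$. Thus $\varepsilon$ is a retract of $\varepsilon'$, and so a weak equivalence by Proposition 3.4(2). ∎

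### 7.2 The mapping path category

For a morphism $F:M\to N$, let $P_F$ be the category of cospans
$$Fm\longrightarrow z\longleftarrow n\qquad(m\in M,\ \ z,n\in N),$$
abbreviated $(m,z,n)$. It is a comma category and a module, with componentwise colimits and action. A map $f=(f_m,f_z,f_n)$ from $(m,z,n)$ to $(m',z',n')$ has two *corner maps*,
$$Fm'\amalg_{Fm}z\to z',\qquad n'\amalg_nz\to z'.$$
Call $f$ a *cofibration* if $f_m$ and $f_n$ are cofibrations and both corner maps are anodyne cofibrations. Call a cofibration *anodyne* if in addition $f_m$ is acyclic and $f_n$ is anodyne. The cofibrant objects are then the cospans of cofibrant objects with anodyne legs.

**Proposition 7.2.** *These classes make $P_F$ an object of $V\mathbf{CPM}$. There are morphisms*
$$D_F:M\to P_F,\qquad R_F:P_F\to N,\qquad\Pi:P_F\to\hat M,$$
*where $D_Fm=(m,Fm,Fm)$ has identity legs, $R_F(m,z,n)=n$ and $\Pi(m,z,n)=m$. Moreover $R_FD_F=F$.*

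*Proof.* In the arrow category of $N$, consider the maps that are anodyne fibrations in degree $0$ and fibrations in degree $1$. They are defined by lifting against a set, since the evaluation functors have left adjoints. By the usual Reedy argument, the corresponding left class consists of the maps that are cofibrations in degree $0$ and have anodyne corner map. So that class is combinatorial.

The functors sending a cospan to $m$, to $n$ and to either leg are left adjoints. Hence both classes in $P_F$ are combinatorial, by Theorem 2.2(3) and Proposition 4.2. The operation $k\square-$ commutes with taking components and corner maps, so the pushout product axiom follows from the axioms for $\hat M$ and $N$. The remaining claims are immediate, since the corner maps of $D_Ff$ are isomorphisms. ∎

**Lemma 7.3.** *$D_F\in\mathsf W$ for every $F$.*

*Proof.* We first show that $\Pi$ reflects weak equivalences. Let $f:(m,z,n)\to(m',z',n')$ be a core cofibration with $f_m$ acyclic. The legs are weak equivalences, so $f_n$ is acyclic by two-out-of-three. Choose an anodyne cofibration $g:n'\to n''$ with $gf_n$ anodyne. The induced map
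$$\bar g:(m',z',n')\to(m',\ z'\amalg_{n'}n'',\ n'')$$
has as corner maps a pushout of $g$ and an isomorphism. So $\bar g$ and $\bar gf$ are anodyne cofibrations, and $f$ is a weak equivalence.

Now $\operatorname{Ho}\hat M=\operatorname{Ho}M$, and $\Pi D_F$ is the identity functor. For cofibrant $(m,z,n)$, the legs give a natural zigzag of cofibrant objects
$$(m,Fm,Fm)\longrightarrow(m,z,z)\longleftarrow(m,z,n).$$
The functor $\Pi$ sends both arrows to identities, so both are weak equivalences. Hence $\operatorname{Ho}\Pi$ is an inverse equivalence to $\operatorname{Ho}D_F$. ∎

**Lemma 7.4.** *If $F\in\mathsf W$, then $R_F\in\mathsf{TF}$.*

*Proof.* Let $f$ be a core cofibration of $P_F$ with $f_n$ anodyne. Then $Ff_m$ is a weak equivalence by two-out-of-three, and $f_m$ is acyclic by (Q1). So $R_F$ detects anodyne maps.

For extensibility, let $(m,z,n)$ be cofibrant and let $n\to n'$ be a cofibration. Put $z_1=n'\amalg_nz$, and choose an anodyne cofibration $z_1\to y$ with $y$ fibrant. Let $G$ be the right adjoint of $F$. Factor the adjoint of $Fm\to z\to y$ as a cofibration $m\to m'$ followed by an anodyne fibration $m'\to Gy$. By (Q2), $Fm'\to y$ is a weak equivalence.

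Put $z_0=Fm'\amalg_{Fm}z$. The map $Fm'\to z_0$ is anodyne, so the induced map $z_0\to y$ is a weak equivalence. Factor $z_0\amalg_zz_1\to y$ as a cofibration to an object $z'$ followed by an anodyne fibration.

Both maps $z_i\to z'$ are core cofibrations, and they are weak equivalences by two-out-of-three. Their codomain is fibrant, so they are anodyne by Lemma 3.2(1). They are the corner maps of $(m,z,n)\to(m',z',n')$, which is therefore a cofibration lifting $n\to n'$. ∎

### 7.3 Concatenation

For a natural transformation $\sigma:S\to T$ and a map $f:a\to b$, write $\sigma\square f$ for the corner map $Sb\amalg_{Sa}Ta\to Tb$. Pasting pushouts gives two rules.

* If $\sigma'$ is a pushout of $\sigma$, then $\sigma'\square f$ is a pushout of $\sigma\square f$.
* The map $(\tau\sigma)\square f$ is a pushout of $\sigma\square f$ followed by $\tau\square f$.

So for fixed $f$, the transformations with anodyne corner map are closed under pushout and composition.

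**Lemma 7.5.** *If $E:A\to B$ lifts against $R_E$, then it lifts against $R_F$ for every $F:M\to N$.*

*Proof.* Consider a lifting problem with top $\Phi:A\to P_F$ and bottom $\Psi:B\to N$. Transporting the third component of $\Phi$ along the given isomorphism, we may assume that $R_F\Phi=\Psi E$ and that the 2-morphism is the identity. Write
$$\Phi a=\bigl(F\Phi_0a\to\Phi_1a\leftarrow\Psi Ea\bigr).$$
Define a module functor $\Gamma:P_E\to P_F$ by concatenating cospans:
$$\Gamma(Ea\to z\leftarrow b)=\bigl(F\Phi_0a\longrightarrow\Phi_1a\amalg_{\Psi Ea}\Psi z\longleftarrow\Psi b\bigr).$$

We check that $\Gamma$ is a morphism. Let $f=(f_a,f_z,f_b)$ be a cofibration of $P_E$. Then $\Phi f_a$ is a cofibration of $P_F$, and $\Psi$ preserves cofibrations and anodyne cofibrations. So $\Phi_0f_a$ and $\Psi f_b$ are cofibrations, and each of the four transformations in
$$F\Phi_0a\to\Phi_1a\leftarrow\Psi Ea\to\Psi z\leftarrow\Psi b$$
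has anodyne corner map at $f$. Each leg of the concatenation is one of these followed by a pushout of another. Hence $\Gamma f$ is a cofibration.

If $f$ is anodyne, then $\Psi f_b$ is anodyne. Also $\Phi_0f_a$ is acyclic, because the morphism $\Phi_0=\Pi\Phi:A\to\hat M$ preserves acyclic cofibrations. So $\Gamma f$ is anodyne.

We have $R_F\Gamma=\Psi R_E$. A pushout along an identity is an isomorphism, so there is an invertible module transformation $\theta:\Phi\to\Gamma D_E$ with $R_F\theta=\mathrm{id}$. By hypothesis, the lifting problem $(D_E,\mathrm{id}_B,\mathrm{id})$ for $E$ against $R_E$ has a solution $(L,\beta,\gamma)$. Then $(\Gamma L,\ \Gamma\beta\circ\theta,\ \Psi\gamma)$ solves the original problem, since
$$\Psi\gamma E\circ R_F(\Gamma\beta\circ\theta)=\Psi(\gamma E\circ R_E\beta)=\mathrm{id}.\qquad∎$$

### 7.4 The model 2-category structure

**Theorem 7.6.** *The classes $\mathsf W$, $\mathsf C$ and $\mathsf F$ make $V\mathbf{CPM}$ a model 2-category, with $\mathsf F\cap\mathsf W=\mathsf{TF}$.*

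*Proof.* Limits and colimits exist by Proposition 4.1, and the conditions on $\mathsf W$ were noted after Definition 3.6. By Proposition 6.5, $(\mathsf C,\mathsf{TF})$ is a weak factorization system. Proposition 7.1 and the definition of $\mathsf F$ give $\mathsf{TF}\subset\mathsf F\cap\mathsf W$.

If $E\in\mathsf C\cap\mathsf W$, then $R_E\in\mathsf{TF}$ by Lemma 7.4, so $E$ lifts against $R_E$. Lemma 7.5 therefore shows that $R_F\in\mathsf F$ for every morphism $F$.

Given $F$, factor $D_F\cong HE$ with $E\in\mathsf C$ and $H\in\mathsf{TF}$. By Lemma 7.3 and two-out-of-three, $E\in\mathsf W$. So $F\cong(R_FH)E$ is a factorization into a member of $\mathsf C\cap\mathsf W$ followed by a member of $\mathsf F$. Since $\mathsf C\cap\mathsf W$ is closed under retracts, the retract argument shows that $(\mathsf C\cap\mathsf W,\mathsf F)$ is a weak factorization system.

Finally, let $F\in\mathsf F\cap\mathsf W$, and factor it as $HE$ with $E\in\mathsf C$ and $H\in\mathsf{TF}$. Then $E\in\mathsf W$, so $E$ lifts against $F$. This makes $F$ a retract of $H$, so $F\in\mathsf{TF}$. ∎

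Between $V$-model categories, $\mathsf W$ is the class of Quillen equivalences (Section 3.3). This completes the proof of Theorem 1.2.

**Remark 7.7.** When $V$ is tractable and symmetric, this is the structure of [Ba]. Our $\mathsf{TF}$ is the class of anodyne fibrations described in [Ba, §9.3], so the cofibrations agree.

A functor on $M^{\mathrm{cof}}$ that inverts anodyne cofibrations also inverts acyclic ones, by Lemma 3.2(1). It inverts anodyne fibrations by the proof of Proposition 3.4(2), and hence inverts all weak equivalences. So $\operatorname{Ho}M$ is the localization of $M^{\mathrm{cof}}$ at the anodyne cofibrations. The same holds for Barton's homotopy category [Ba, §3.8], so the weak equivalences agree too.

**Remark 7.8.** If $N$ is the terminal category, then $P_F=\hat M$. Hence $M\to\hat M$ is a fibrant replacement. A $V$-model category satisfies $\hat M=M$, by Lemma 3.2(1) and two-out-of-three, and is therefore fibrant.

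## References

[Ba] R. W. Barton, *A model 2-category of enriched combinatorial premodel categories*, PhD thesis, Harvard University, 2019. arXiv:2004.12937.

[BG] B. van den Berg and R. Garner, *Topological and simplicial models of identity types*, ACM Trans. Comput. Log. 13 (2012). arXiv:1007.4638.

[BH] J. Bourke and S. Henry, *Algebraically cofibrant and fibrant objects revisited*, Homology Homotopy Appl. 24 (2022). arXiv:2005.05384.

[Bi] G. J. Bird, *Limits in 2-categories of locally-presented categories*, PhD thesis, University of Sydney, 1984.

[BMH] C. Bardomiano Martínez and S. Henry, *Homotopy languages*. arXiv:2510.02607.

[BR] T. Barthel and E. Riehl, *On the construction of functorial factorizations for model categories*, Algebr. Geom. Topol. 13 (2013). arXiv:1204.5427.

[He1] S. Henry, *Weak model categories in classical and constructive mathematics*, Theory Appl. Categ. 35 (2020). arXiv:1807.02650.

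[He2] S. Henry, *Combinatorial and accessible weak model categories*, J. Pure Appl. Algebra 227 (2023). arXiv:2005.02360.

[Ho] M. Hovey, *Model categories*, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

[Lu] J. Lurie, *Higher topos theory*, Ann. of Math. Stud. 170, Princeton Univ. Press, 2009.

[MG] A. Mazel-Gee, *Model ∞-categories I: some pleasant properties of the ∞-category of simplicial spaces*. arXiv:1412.8411.

[MP] M. Makkai and R. Paré, *Accessible categories: the foundations of categorical model theory*, Contemp. Math. 104, Amer. Math. Soc., 1989.

[MR] M. Makkai and J. Rosický, *Cellular categories*, J. Pure Appl. Algebra 218 (2014). arXiv:1304.7572.

[MRV] M. Makkai, J. Rosický and L. Vokřínek, *On a fat small object argument*, Adv. Math. 254 (2014). arXiv:1304.6974.

[Ni] T. Nikolaus, *Algebraic models for higher categories*, Indag. Math. 21 (2011).

[Sz] K. Szumiło, *Two models for the homotopy theory of cocomplete homotopy theories*. arXiv:1411.0303.
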